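\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\widetilde M}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Sharp weighted bounds from one level-set inequality]
{Sharp multilinear weighted bounds\\ from one level-set inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp weighted bounds of Li, Moen and Sun for the
multilinear maximal function and for multilinear Calder\'on--Zygmund operators,
for all $1<p_1,\dots,p_m<\infty$. Both bounds follow by integrating one
level-set inequality, which comes from the Vitali covering lemma. The proof uses
no sparse families, dyadic lattices, recursive decomposition, duality or
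extrapolation. The linear $A_2$ theorem is a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge1$, $1<p_1,\dots,p_m<\infty$ and $1/p=\sum_i 1/p_i$. Balls
$B\subset\R^n$ are open, $cB$ is the concentric dilate, and
$\av hB=|B|^{-1}\int_B|h|$. A weight is a locally integrable function that is
positive almost everywhere. For weights $w_1,\dots,w_m$ put
\[
 \sigma_0=v=\prod_{i=1}^m w_i^{p/p_i},\quad s_0=1,\qquad
 \sigma_i=w_i^{1-p_i'},\quad s_i=\frac p{p_i'}\quad(1\le i\le m).
\]
Then $\prod_{i=0}^m\sigma_i^{s_i}=1$ and $\sum_{i=0}^m s_i=mp$. The
$A_{\vec P}$ constant of $\vec w$ is
\[
 [\vec w]=\sup_B\prod_{i=0}^m\av{\sigma_i}B^{s_i}\ \ge 1 .
\]
If it is finite, then each $\sigma_i$ is a weight. For
$\vec f=(f_1,\dots,f_m)$ write
\[
 a(B)=\prod_{i=1}^m\av{f_i}B,\qquad \M\vec f(x)=\sup_{B\ni x}a(B).
\]
Using cubes instead of balls changes $[\vec w]$ and $\M$ only by bounded factors.

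An $m$-linear \emph{Calder\'on--Zygmund operator} $T$ is bounded from
$L^{q_1}\times\dots\times L^{q_m}$ to $L^q$ for some $1\le q_i<\infty$ with
$1/q=\sum_i1/q_i$, and satisfies
\[
 T\vec f(x)=\int_{(\R^n)^m}K(x,\vec z)\prod_{i=1}^m f_i(z_i)\,d\vec z
 \qquad\text{for a.e. }x\notin\bigcap_i\operatorname{supp}f_i .
\]
Here the $f_i$ are test functions or, by mollification, any bounded functions
with compact support. With $D=\max_i|x-z_i|$ and some $A,\varepsilon>0$, the
kernel satisfies
\begin{equation}\label{kernel}
 |K(x,\vec z)|\le \frac A{D^{mn}},\qquad
 |K(x,\vec z)-K(y,\vec z)|\le \frac{A|x-y|^\varepsilon}{D^{mn+\varepsilon}}
 \quad\text{if }|x-y|\le \frac D2,
\end{equation}
and the analogous smoothness condition in each $z_i$. Constants denoted by $C$ or
implied by $\lesssim$ depend only on $n$, $m$, the $p_i$ and, where it occurs, $T$.

\begin{theorem}
Let $[\vec w]<\infty$, $\alpha=\max(p_1'/p,\dots,p_m'/p)$ and
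$\beta=\max(1,\alpha)$. Then
\begin{align}
 \|\M\vec f\|_{L^p(v)}&\lesssim[\vec w]^\alpha\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)},
 \label{Mbound}\\
 \|T\vec f\|_{L^p(v)}&\lesssim[\vec w]^\beta\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}
 \label{Tbound}
\end{align}
for every $m$-linear Calder\'on--Zygmund operator $T$. The exponent $\alpha$ is
best possible, and so is $\beta$ when $T$ is the first $m$-linear Riesz transform.
\end{theorem}

\subsection*{Known results and proofs}
For $m=1$ these are the theorems of Buckley \cite{B} and Hyt\"onen \cite{H}. The
class $A_{\vec P}$ and the qualitative bounds are due to Lerner, Ombrosi,
P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT}. Dami\'an, Lerner and
P\'erez \cite{DLP} proved \eqref{Mbound} when the $p_i$ are equal, and
\eqref{Tbound} when they all equal $m+1$. Li, Moen and Sun \cite{LMS} proved the
Theorem, with the restriction $p\ge1$ for $T$. The pointwise sparse domination of
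Conde-Alonso and Rey \cite{CR} and of Lerner and Nazarov \cite{LN} removed that
restriction. Sparse domination was then simplified by Lacey \cite{La}, Lerner
\cite{Le16}, Li \cite{Li}, and Lerner and Ombrosi \cite{LO}. Nieraeth \cite{N}
gave a short proof of \eqref{Mbound} modelled on \cite{Le08}, and proved a sharp
extrapolation theorem. A Bellman function proof of the dyadic version of
\eqref{Mbound}, with the best constant, is given in \cite{GJOW}.

The simplest proof of \eqref{Tbound} known to us has two halves. The first
\cite{LO} starts from a local estimate for $T$. It performs a
Calder\'on--Zygmund decomposition of an exceptional set, compares the
localizations of $T$ to a cube and to its stopping subcubes, iterates, and glues
the resulting sparse families over a partition of $\R^n$. The second half
\cite{LMS,LN,N} passes to dyadic lattices and bounds the sparse operator. It uses
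duality when $p>1$, and a separate argument or extrapolation otherwise.

\subsection*{What is new}
The Theorem is known; the contribution is the proof. We keep the local estimate
for $T$ and replace the rest of both halves by the inequality
\begin{equation}\label{level}
 v(\{F>t\})\lesssim\int_{\{|F-t|\le CU\}}\theta_0\,v\,dy
 \qquad(t>0),\qquad F=|T\vec f|.
\end{equation}
Here $U$ and $\theta_0$ are explicit functions built from maximal functions. A
point $y$ contributes to the right side only for $t$ in an interval of length
$2CU(y)$, so integration in $t$ and H\"older's inequality give \eqref{Tbound}.
The same covering argument gives \eqref{Mbound}. To our knowledge, \eqref{level}
and its two ingredients are new. These are a pointwise form of the $A_{\vec P}$
condition (Lemma~\ref{weights}) and the choice of a single ball for each point
and level (Lemma~\ref{ball}). The argument uses the H\"older smoothness in
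\eqref{kernel}, which is the hypothesis of \cite{LMS}; we make no claim about
rougher kernels.

Several ideas are borrowed. Integrating a distributional inequality and absorbing
a term is the good-$\lambda$ method, as in \cite{CF}. The local estimate
\eqref{local} is of a standard type \cite{JT,LOPTT,DLP}. Weighted maximal
functions are used as in \cite{Le08}, in the modified form of \cite{NTV}.
Percentiles of localized maximal functions also appear in \cite{CLR}.

\subsection*{Tools}
Besides Lebesgue differentiation, the upper bounds use three facts.

\smallskip\noindent
\textbf{(V)} \emph{Vitali's lemma.} If $\Omega$ is the union of a family of balls
and $\sigma$ is a weight, then $\sigma(\Omega)\le\sup\sum_j\sigma(3B_j)$, the
supremum being over finite disjoint subfamilies $\{B_j\}$. (Apply the finite
covering lemma to compact subsets of $\Omega$.)

\smallskip\noindent
\textbf{(M)} \emph{The maximal theorem.} Let
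$\tM_\sigma h(y)=\sup_{B\ni y}\sigma(3B)^{-1}\int_B|h|\sigma$. By (V), this
operator has weak type $(1,1)$ with respect to $\sigma$, with constant $1$. It is
a contraction on $L^\infty$. By interpolation it is bounded on $L^r(\sigma)$ for
$r>1$, with a bound depending only on $r$. The Hardy--Littlewood operator is
$M=3^n\tM_1$.

\smallskip\noindent
\textbf{(W)} \emph{The unweighted endpoint estimate} of Grafakos and Torres
\cite[Theorem 1]{GT}:
\[
 |\{|T\vec g|>t\}|\lesssim\Big(\frac1t\prod_{i=1}^m\|g_i\|_{L^1}\Big)^{1/m}
 \qquad(t>0).
\]

We say that a property holds \emph{on most of} $B$ if it holds on a subset of $B$
of measure at least $\frac34|B|$. By monotone convergence for $\M$ and density
for $T$, we may assume in Sections 2--4 that the $f_i$ are bounded and compactly
supported.

\section{The weights}

\begin{lemma}\label{weights}
There are measurable functions $\theta_0,\dots,\theta_m$ with $\theta_i\ge1$ and
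$\prod_{i=0}^m\theta_i^{s_i}\lesssim[\vec w]$ a.e., such that on most of every
ball $B$,
\begin{equation}\label{most}
 \av{\sigma_i}{12B}\le\theta_i\sigma_i\qquad\text{for all }i=0,\dots,m.
\end{equation}
\end{lemma}

\begin{proof}
For $0<r\le\infty$, let $M_rh(y)$ be the supremum of $\av hB$ over balls $B\ni y$
of radius less than $r$. Put $W_r=\prod_{i=0}^m(M_r\sigma_i)^{s_i}$, which is
nondecreasing in $r$.

If $B$ has radius $r$, then $M_{13r}\sigma_i\le M(\sigma_i\one_{27B})$ on $B$.
Let $\Lambda=4(m+1)81^n$. By the weak type of $M$, we have
$M_{13r}\sigma_i\le\Lambda\av{\sigma_i}{27B}$ on $B$ outside a set of measure at
most $|B|/(4(m+1))$. Hence $W_{13r}\le L:=\Lambda^{mp}[\vec w]$ on most of $B$.
So the function
\[
 \rho(y)=\sup\{r>0:W_r(y)\le L\}\qquad(\sup\emptyset=0)
\]
is at least $13r$ on most of every ball of radius $r$. In particular,
$\{\rho=0\}$ has no density points and is null. Define
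\[
 \theta_i(y)=M_{\rho(y)}\sigma_i(y)/\sigma_i(y).
\]
The numerator is measurable, being the supremum of
$\one_{\{W_r\le L\}}M_r\sigma_i$ over rational $r>0$. Inequality \eqref{most}
holds at the points of $B$ where $\rho$ exceeds the radius of $12B$. Lebesgue
differentiation gives $\theta_i\ge1$ a.e. Finally, since
$\prod_i\sigma_i^{s_i}=1$, we have
$\prod_i\theta_i(y)^{s_i}=\lim_{r\uparrow\rho(y)}W_r(y)\le L$.
\end{proof}

Define
\[
 U=\prod_{i=1}^m\theta_i\,\sigma_i\,\tM_{\sigma_i}(f_i/\sigma_i).
\]
Let $\gamma\in\{\alpha,\beta\}$. Then $\gamma s_i\ge1$ for $1\le i\le m$, so
$\theta_0^\gamma\theta_1\cdots\theta_m
\le(\prod_{i=0}^m\theta_i^{s_i})^\gamma\lesssim[\vec w]^\gamma$.
Also $v^{1/p}\prod_{i=1}^m\sigma_i=\prod_{i=1}^m\sigma_i^{1/p_i}$ and
$\|f_i/\sigma_i\|_{L^{p_i}(\sigma_i)}=\|f_i\|_{L^{p_i}(w_i)}$. H\"older's
inequality and (M) therefore give
\begin{equation}\label{Ubound}
 \|\theta_0^\gamma U\|_{L^p(v)}
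 \lesssim[\vec w]^\gamma\prod_{i=1}^m
   \|\tM_{\sigma_i}(f_i/\sigma_i)\|_{L^{p_i}(\sigma_i)}
 \lesssim[\vec w]^\gamma\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}.
\end{equation}

\begin{lemma}\label{cover}
Let $F$ be any measurable function and let $t,\kappa>0$. Let $\Omega$ be a union
of balls $B$, each satisfying $|F-t|\le\kappa\,a(4B)$ on most of $B$. Then
\[
 v(\Omega)\le2\cdot12^n\int_{\{|F-t|\le3^{mn}\kappa U\}}\theta_0\,v\,dy .
\]
\end{lemma}

\begin{proof}
For each such $B$, the hypothesis and \eqref{most} both hold on a set
$E_B\subset B$ with $|E_B|\ge\frac12|B|$. On $B$ we have
$\av{f_i}{4B}\le3^n\av{\sigma_i}{12B}\,\tM_{\sigma_i}(f_i/\sigma_i)$. So on $E_B$
we have $a(4B)\le3^{mn}U$, and hence $|F-t|\le3^{mn}\kappa U$. By \eqref{most}
with $i=0$,
\[
 v(3B)\le12^n|B|\,\av v{12B}\le2\cdot12^n\int_{E_B}\theta_0\,v\,dy.
\]
Sum over disjoint balls and apply (V).
\end{proof}

\section{The operator}

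The next lemma involves no weights.

\begin{lemma}\label{ball}
Let $F=|T\vec f|$ and $t>0$. Every density point $x$ of $\{F>t\}$ is the centre
of a ball $B$ such that $|F-t|\lesssim a(4B)$ on most of $B$.
\end{lemma}

\begin{proof}
Recall that $D=\max_i|x-z_i|$. For $k\in\mathbb Z$, put $B_k=B(x,2^k)$ and
\[
 a_k=a(4B_k),\qquad b_k=\sum_{j\ge k}2^{(k-j)\varepsilon}a_j,\qquad
 c_k=\int_{D\ge2^{k+1}}K(x,\vec z)\prod_if_i(z_i)\,d\vec z .
\]
These numbers are finite and tend to $0$ as $k\to+\infty$.

\emph{The local estimate.} The shell $\{2^{j+1}\le D<2^{j+2}\}$ lies in
$(4B_j)^m$, so the integral of $D^{-mn}\prod_i|f_i(z_i)|$ over it is
$\lesssim a_j$. Thus \eqref{kernel} gives $|c_k-c_{k+1}|\lesssim a_k$. By
multilinearity, the kernel representation and \eqref{kernel}, we also have, for
a.e.\ $y\in B_k$,
\[
 |T\vec f(y)-T(\vec f\one_{2B_k})(y)-c_k|
 \le\int_{D\ge2^{k+1}}|K(y,\vec z)-K(x,\vec z)|\prod_i|f_i(z_i)|\,d\vec z
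 \lesssim b_k .
\]
Here $\vec f\one_{2B_k}=(f_1\one_{2B_k},\dots,f_m\one_{2B_k})$. By (W),
$|T(\vec f\one_{2B_k})|\lesssim a_k\le b_k$ on most of $B_k$. So there is a
constant $\lambda=\lambda(n,m,T)>0$ such that, for every $k$,
\begin{equation}\label{local}
 \big|F-|c_k|\big|\le\lambda b_k\qquad\text{on most of }B_k.
\end{equation}

\emph{The choice of ball.} Put $\psi_k=|c_k|+\lambda b_k$, so that $F\le\psi_k$
on most of $B_k$. Since $x$ is a density point of $\{F>t\}$, we have $\psi_k>t$
for all sufficiently negative $k$. Also $\psi_k\to0$ as $k\to+\infty$. Hence
there is a $k$ with
\[
 \psi_k>t\ge\psi_{k+1}.
\]
Using $|c_k-c_{k+1}|\lesssim a_k$ and $b_{k+1}=2^\varepsilon(b_k-a_k)$, we get
\[
 0<\psi_k-t\le\psi_k-\psi_{k+1}\le Ca_k-\lambda(2^\varepsilon-1)\,b_k .
\]
This shows both that $b_k\lesssim a_k$ and that $\psi_k-t\lesssim a_k$. By
\eqref{local}, on most of $B_k$,
\[
 |F-t|\le2\lambda b_k+(\psi_k-t)\lesssim a_k=a(4B_k).\qedhere
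\]
\end{proof}

\section{Proof of the bounds}

In this section $\|\cdot\|$ denotes $\|\cdot\|_{L^p(v)}$. Note that
$\beta p\ge\alpha p>1$ and $\beta\ge1$.

\begin{proof}[Proof of \eqref{Mbound}]
The set $\{\M\vec f>t\}$ is a union of balls with $t<a(B)\le4^{mn}a(4B)$.
Lemma~\ref{cover} with $F=0$ gives
$v(\{\M\vec f>t\})\lesssim\int_{\{t\le CU\}}\theta_0v\,dy$. Integrating against
$pt^{p-1}dt$, we obtain
\[
 \|\M\vec f\|^p\lesssim\int U^p\theta_0\,v\,dy\le\|\theta_0^\alpha U\|^p .
\]
Now apply \eqref{Ubound}.
\end{proof}

\begin{proof}[Proof of \eqref{Tbound}]
Let $F=|T\vec f|$. Almost every point of $\{F>t\}$ is a density point, so
Lemmas~\ref{cover} and~\ref{ball} give \eqref{level}.

To work with finite norms, let $G=\min\big((F-1/N)_+,N\big)$ for an integer
$N\ge1$. By \eqref{kernel}, $F$ tends to $0$ at infinity. So $G$ is bounded with
bounded support, and $\|G\|<\infty$. For $0<t<N$ we have $\{G>t\}=\{F>t+1/N\}$
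and $|G-t|\le|F-(t+1/N)|$. For $t\ge N$ the set $\{G>t\}$ is empty. Hence
\eqref{level} also holds for $G$, with the same constants. Integrating it against
$pt^{p-1}dt$ gives
\[
 \|G\|^p\lesssim\int\big[(G+CU)^p-(G-CU)_+^p\big]\,\theta_0\,v\,dy .
\]

Put $H=\theta_0^\beta U$, so that $\theta_0U^p\le H^p$ and $\theta_0U\le H$. If
$p\le1$, the bracket is at most $(2CU)^p$, and $\|G\|\lesssim\|H\|$. If $p>1$,
the bracket is $\lesssim U^p+UG^{p-1}$, and H\"older's inequality gives
\[
 \|G\|^p\lesssim\|H\|^p+\|H\|\,\|G\|^{p-1}.
\]
Since $\|G\|<\infty$, we again get $\|G\|\lesssim\|H\|$. Let $N\to\infty$, so
that $G\uparrow F$, and apply \eqref{Ubound}.
\end{proof}

\section{Sharpness}

We use power weights; the first example below is that of \cite{LMS}, written for
all $m$. The first $m$-linear Riesz transform $R$ is the principal value operator
with kernel
\[
 K(x,\vec z)=\frac{\sum_i(x-z_i)\cdot e_1}
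 {\big(\sum_i|x-z_i|^2\big)^{(mn+1)/2}} .
\]
It is a Calder\'on--Zygmund operator \cite{GT}. Let
$\Gamma=\{x:|x|<1,\ x\cdot e_1>|x|/2\}$. If $x\in\Gamma$ and $z_i\in-\Gamma$,
then $(x-z_i)\cdot e_1\ge(|x|+|z_i|)/2$. So for $f_i\ge0$ vanishing outside
$-\Gamma$,
\begin{equation}\label{lower}
 R\vec f(x)\gtrsim\int\frac{\prod_if_i(z_i)}{(|x|+|\vec z|)^{mn}}\,d\vec z
 \gtrsim a\big(B(0,|x|)\big)\qquad(x\in\Gamma).
\end{equation}
Clearly also $\M\vec f(x)\gtrsim a(B(0,|x|))$. Unbounded $f_i\ge0$ may be used as
test functions here, by truncation and monotone convergence.

Let $0<\delta<1$ and $u(x)=|x|^{\delta-n}$. Then
$u(\Gamma)=u(-\Gamma)\simeq\delta^{-1}$, and for every ball $B=B(x_0,r)$,
\begin{equation}\label{A1}
 \av uB\lesssim\delta^{-1}\inf_Bu .
\end{equation}
Indeed, if $|x_0|\ge2r$, then $u$ is comparable to a constant on $B$. Otherwise
$B\subset B(0,3r)$, and
$\av uB\lesssim\delta^{-1}(3r)^{\delta-n}\le\delta^{-1}\inf_Bu$.

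Suppose that \eqref{Mbound}, or \eqref{Tbound} for $T=R$, holds with some
exponent $\gamma$. Since $[\vec w]\ge1$, we may assume $\gamma\ge0$.

\smallskip\noindent
\emph{In both cases $\gamma\ge\alpha$.} By symmetry assume $\alpha=p_1'/p$. Take
\[
 w_1=u^{1-p_1},\quad f_1=u\one_{-\Gamma},\qquad
 w_i=1,\quad f_i=u^{1/p_i}\one_{-\Gamma}\quad(i\ge2).
\]
Then $\sigma_1=u$ and $v=u^{-1/\alpha}$, so $[\vec w]\lesssim\delta^{-1/\alpha}$
by \eqref{A1}. Also $\prod_i\|f_i\|_{L^{p_i}(w_i)}=u(\Gamma)^{1/p}$. For
$x\in\Gamma$,
\[
 a\big(B(0,|x|)\big)\gtrsim\delta^{-1}u(x)^{1+1/p-1/p_1}
 =\delta^{-1}\big(u(x)/v(x)\big)^{1/p}.
\]
Thus both $\M\vec f$ and $R\vec f$ have $L^p(v)$ norm
$\gtrsim\delta^{-1}u(\Gamma)^{1/p}$. It follows that
$\delta^{-1}\lesssim\delta^{-\gamma/\alpha}$, and letting $\delta\to0$ gives
$\gamma\ge\alpha$.

\smallskip\noindent
\emph{For $R$ we also have $\gamma\ge1$.} Take $w_i=u$ and $f_i=\one_{-\Gamma}$
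for all $i$. Then $v=u$ and $\prod_i\|f_i\|_{L^{p_i}(w_i)}\simeq\delta^{-1/p}$.
Since $\prod_{i=1}^m\av{\sigma_i}B^{s_i}\le(\inf_Bu)^{-1}$, \eqref{A1} gives
$[\vec w]\lesssim\delta^{-1}$. The set $(-\Gamma)^m$ contains the intersection of
a fixed open cone with the unit ball of $\R^{mn}$. So \eqref{lower} and polar
coordinates give $R\vec f(x)\gtrsim\log(1/|x|)$ on $\Gamma$, and
\[
 \|R\vec f\|_{L^p(v)}^p\gtrsim\int_0^1\Big(\log\frac1r\Big)^pr^{\delta-1}\,dr
 \simeq\delta^{-p-1}.
\]
Hence $\delta^{-1}\lesssim\delta^{-\gamma}$, and $\gamma\ge1$. This completes the
proof of the Theorem. \qed

\end{document}
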